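\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\vp}{\varepsilon}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\prooftheo}[1]{\medskip\noindent\textsc{Proof of Theorem} \ref{#1}.}
\newcommand{\prooflem}[1]{\medskip\noindent\textsc{Proof of Lemma} \ref{#1}.}
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}

\title{Sojourn Times of Gaussian Processes without Double Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
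\maketitle

\noindent{\bf Abstract}: We give a short proof of the tail asymptotics, due to D\c{e}bicki, Hashorva, Peng and Michna, for the sojourn time of a Gaussian process whose variance has a unique maximum. One argument covers all three regimes, continuous and discrete time, and the locally stationary case. It holds for every sojourn length $x\ge0$. The argument combines Berman's size-biasing identity with a deterministic inequality for level sets, which disposes of short sojourns. Apart from one use of the Borell-TIS inequality, it needs only finite-dimensional Gaussian computations.

\section{Introduction}

For a centered Gaussian process $X$ with continuous paths, let
$$L_u[a,b]=\int_a^b\I(X(t)>u)\,dt$$
be its sojourn time above the level $u$. Berman \cite{Berman82,Berman92} developed the theory of the tail of $v(u)L_u[a,b]$ as $u\to\infty$, for a suitable scaling function $v$. Since $L_u[a,b]>0$ exactly when $\sup_{[a,b]}X>u$, this problem contains the classical one of Pickands \cite{Pickands} and Piterbarg \cite{Pit96} on the tail of the supremum.

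The constants in the answer are built from $W_\alpha(t)=\sqrt2B_\alpha(t)-|t|^\alpha$, where $B_\alpha$ is a standard fractional Brownian motion with Hurst index $\alpha/2\in(0,1]$. Let $\mu_0$ be the Lebesgue measure, and for $\eta>0$ let $\mu_\eta$ give mass $\eta$ to each point of $\eta\Z$. For $\lambda,S>0$ and $\eta,x\ge0$ put
\begin{align*}
\MB^\eta_{\alpha,\lambda}(S,x)&=\int_\R\pk{\mu_\eta\{s\in[0,S]:W_\alpha(\lambda^{1/\alpha}s)+z>0\}>x}e^{-z}\,dz,\\
\Lambda_\lambda&=\mu_\eta\{s\in\R:W_\alpha(\lambda^{1/\alpha}s)+\EE>0\},
\end{align*}
where $\EE$ is a unit exponential variable independent of $W_\alpha$.

\begin{theo}\label{thm-const}
For all $\alpha\in(0,2]$, $\lambda>0$ and $\eta,x\ge0$,
$$\lim_{S\to\infty}\frac{\MB^\eta_{\alpha,\lambda}(S,x)}{S}=\E{\frac{\I(\Lambda_\lambda>x)}{\Lambda_\lambda}}\in(0,\infty).$$
\end{theo}

For $\lambda=1$ this limit is the Berman constant $\MB^\eta_\alpha(x)$, and $\MB^0_\alpha(0)$ is the Pickands constant. Theorem \ref{thm-const} is known: see \cite{Berman92,DHPM} for $\eta=0$ and \cite{DHM} in general. We prove it here as well, so that nothing about these constants is assumed.

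Our subject is the main theorem of D\c{e}bicki, Hashorva, Peng and Michna \cite{DHPM}, restated below as Theorem \ref{thm-main}. It gives the sojourn asymptotics when the variance has a unique maximum. Their proof uses the double-sum method. Time is cut into blocks, and a limit theorem uniform over the blocks is obtained from weak convergence in a space of continuous functions. The sum over pairs of blocks is controlled by estimates quoted from Piterbarg's theory. Finally, the block length is sent to infinity, for $x$ outside an exceptional set. The extensions in \cite{DLM,DHLM,INS} also rest on double sums.

The proof given here has two parts. For $x>0$ we write a sojourn time $L$ as an integral in the identity $\I(L>x)=L\cdot\I(L>x)/L$. This reduces the problem to the law of $L$ given an exceedance at \emph{one} point, and dominated convergence does the rest. For $x=0$ the weight $1/L$ is unbounded. There we use Lemma \ref{lem-short}: a function that exceeds $0$, but spends little time above $-\delta$, has a large Sobolev-type energy. The expectation of this energy involves only two time points. No blocks, tightness in function space, or Slepian or Piterbarg inequalities are needed, and the theorems of Pickands and Piterbarg come out as the case $\eta=x=0$.

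The first part is Berman's method \cite{Berman82,Berman92}. He applied it in \cite{Berman87} to a point of maximal variance, under an additional condition on the increments of the standard deviation, and it is carried over to stationary vector-valued fields in \cite{DHM25}. The plan of reaching the supremum through sojourns is also his. For another direct proof of Pickands' theorem see \cite{AC}. Lemma \ref{lem-short} is a variant of the Garsia-Rodemich-Rumsey inequality \cite{GRR}, proved with nested level sets in the manner of De Giorgi. The shift invariance behind Lemma \ref{lem-limit} is standard for Brown-Resnick processes \cite{KSH,DY}, and the absence of atoms noted there appears in \cite{DHM}. What we contribute is the combination of these ideas into one elementary proof of the full theorem.

Sections 2 and 3 state the results for locally stationary and for non-stationary processes. Section 4 deduces them from a single limit theorem, which is proved together with the two lemmas in Section 5.

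\section{Sojourns of Locally Stationary Gaussian Processes}

Throughout, $\Psi$ denotes the standard normal survival function. Given a scaling function $v=v(u)$ and $\eta\ge0$, the rescaled sojourn time is
$$L^*_{\eta,u}[a,b]=\mu_\eta\{t\in[av,bv]:X(t/v)>u\}.$$
It equals $vL_u[a,b]$ if $\eta=0$. If $\eta>0$, it is $\eta$ times the number of exceedances on the grid $(\eta/v)\Z\cap[a,b]$.

Let $X(t)$, $t\in[0,T]$, have unit variance and a correlation function $\rho$ such that
\begin{equation}\label{loc}
\lim_{\vp\to0}\ \sup_{t,t+s\in[0,T],\ 0<|s|<\vp}\left|\frac{1-\rho(t,t+s)}{K(|s|)}-H(t)\right|=0.
\end{equation}
Here $H$ is positive and continuous, and $K$ is regularly varying at $0$ with index $\alpha\in(0,2]$. Choose $v(u)\to\infty$ with $u^2K(1/v(u))\to1$.

\begin{theo}\label{thm-loc}
Let $X$ be a centered Gaussian process with continuous paths and unit variance. Assume \eqref{loc} and $\rho(s,t)<1$ for $s\ne t$. Then for all $\eta,x\ge0$, as $u\to\infty$,
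$$\pk{L^*_{\eta,u}[0,T]>x}\sim\MB^{\eta,H}_\alpha(x)\,v(u)\Psi(u),$$
where
$$\MB^{\eta,H}_\alpha(x)=\lim_{S\to\infty}\frac1S\int_0^T\MB^\eta_{\alpha,H(t)}(S,x)\,dt\in(0,\infty).$$
\end{theo}

\section{Sojourns of Non-Stationary Gaussian Processes}

Now let $X(t)$, $t\in[-T,T]$, have standard deviation $\sigma$ and correlation function $\rho$. The assumptions are those of \cite{DHPM}:
\begin{itemize}
\item[{\bf A0}:] $\sigma(0)=1$, and $\sigma(t)<1$ for $t\ne0$.
\item[{\bf A1}:] $1-\rho(s,t)\sim|t-s|^\alpha$ as $s,t\to0$, where $\alpha\in(0,2]$.
\item[{\bf A2}:] $1-\sigma(t)\sim b|t|^\beta$ as $t\to0$, where $b,\beta>0$.
\end{itemize}
Two further constants enter. The first is
$$\mathcal P^{b,\eta}_\alpha(x)=\int_\R\pk{\mu_\eta\{s\in\R:W_\alpha(s)-b|s|^\alpha+z>0\}>x}e^{-z}\,dz.$$
The second is $\mathcal T^{b,0}_\beta(x)=e^{-b(x/2)^\beta}$ and, for $\eta>0$,
$$\mathcal T^{b,\eta}_\beta(x)=e^{-b(j\eta)^\beta}\quad\text{if }(2j-1)\eta\le x<(2j+1)\eta,\quad j=0,1,\ldots$$

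\begin{theo}\label{thm-main}
Let $X$ be a centered Gaussian process with continuous paths that satisfies {\bf A0}--{\bf A2}, and let $v(u)=u^{2/\min(\alpha,\beta)}$. For all $\eta,x\ge0$ the following hold as $u\to\infty$, with positive and finite constants.

\noindent i) If $\alpha<\beta$, then
$$\pk{L^*_{\eta,u}[-T,T]>x}\sim2b^{-1/\beta}\Gamma(1/\beta+1)\MB^\eta_\alpha(x)\,u^{2/\alpha-2/\beta}\Psi(u).$$
ii) If $\alpha=\beta$, then
$$\pk{L^*_{\eta,u}[-T,T]>x}\sim\mathcal P^{b,\eta}_\alpha(x)\Psi(u).$$
iii) If $\alpha>\beta$, then
$$\pk{L^*_{\eta,u}[-T,T]>x}\sim\mathcal T^{b,\eta}_\beta(x)\Psi(u).$$
\end{theo}

\begin{remark}
In \cite{DHPM}, Theorems \ref{thm-loc} and \ref{thm-main} are stated for $x=0$ and for the continuity points of the constants. The proof below needs no such restriction.
\end{remark}

\section{Proofs}

We first fix the notation for this section and the Appendix. The Appendix uses nothing else from this section, and may be read before the three proofs below. The letters $c,C$ denote positive constants that may change from line to line.

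Write $\mu=\mu_\eta$. Put $[t]=\eta\lfloor t/\eta\rfloor$ if $\eta>0$ and $[t]=t$ if $\eta=0$, so that
\begin{equation}\label{round}
\int F(t)\,\mu(dt)=\int F([t])\,dt.
\end{equation}
For a function $f$ on an interval let $L(f)=\mu\{t:f(t)>0\}$. Let $g_x(\ell)=\I(\ell>x)/\ell$, with $g_x(0)=0$. Suppose that $f$ is a random continuous function under a $\sigma$-finite measure $M$, with $L(f)<\infty$ almost everywhere. Writing $M[\,\cdot\,]$ for the integral, Tonelli's theorem gives Berman's identity
\begin{equation}\label{berman}
M\{L(f)>x\}=M\big[L(f)g_x(L(f))\big]=\int M\big[g_x(L(f))\,\I(f(t)>0)\big]\,\mu(dt).
\end{equation}
If $\eta>0$, all sojourns are multiples of $\eta$, so nothing changes when $x\in[j\eta,(j+1)\eta)$ is replaced by $(j+\frac12)\eta$. \emph{For $\eta>0$ we therefore assume $x\notin\eta\Z$.} In particular, $x=0$ needs attention only if $\eta=0$.

For $\lambda\ge0$ let $V_\lambda(s)=W_\alpha(\lambda^{1/\alpha}s)$. This Gaussian process has mean $-\lambda|s|^\alpha$ and covariance $\lambda(|s|^\alpha+|s'|^\alpha-|s-s'|^\alpha)$. Define a measure on continuous paths $\phi$ by
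$$\nu_\lambda[F(\phi)]=\int_\R\E{F(z+V_\lambda)}e^{-z}\,dz.$$
For a continuous function $k$ on an interval containing $0$, put
$$\Lambda(\lambda,k)=L\big(\EE+V_\lambda-k+k(0)\big),$$
the sojourn being taken over the domain of $k$. If $k$ is constant on $\R$, this is $\Lambda_\lambda$.

\prooftheo{thm-const}
Since $\pk{\EE+V_\lambda(s)>0}\le\E{e^{(\EE+V_\lambda(s))/2}}=2e^{-\lambda|s|^\alpha/4}$, the variable $\Lambda_\lambda$ is a.s.\ finite. So $\E{g_x(\Lambda_\lambda)}>0$ by Lemma \ref{lem-limit}-i). Lemma \ref{lem-limit}-ii), with $k=0$ on $[0,S]$, gives
\begin{equation}\label{BS}
\MB^\eta_{\alpha,\lambda}(S,x)=\int_{[0,S]}\E{g_x\big(\mu\{s\in[-t,S-t]:\EE+V_\lambda(s)>0\}\big)}\mu(dt).
\end{equation}
For $x>0$ the function $g_x$ is left-continuous and bounded by $1/x$. Hence the integrand tends to $\E{g_x(\Lambda_\lambda)}$ as $\min(t,S-t)\to\infty$, and the claim follows by averaging.

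For $\eta=x=0$ we apply Lemma \ref{lem-short}-ii) as $S\to\infty$, with the measures $\nu_\lambda/S$, the functions $f=\phi|_{[0,S]}$ and $p=6/\alpha$. Its hypotheses hold because $\nu_\lambda\{L(f+\delta)>x\}=e^\delta\MB^0_{\alpha,\lambda}(S,x)$ and, by \eqref{shift},
$$\nu_\lambda[J_p(f)]\le eS\int_{-1}^1\frac{\E{|V_\lambda(s)|^p}}{|s|^3}\,ds\le CS.$$
The limit is therefore finite, and equals $\lim_{x\downarrow0}\E{g_x(\Lambda_\lambda)}=\E{g_0(\Lambda_\lambda)}$. \QED

\prooftheo{thm-loc}
We apply Theorem \ref{thm-gen} with $I_u=[0,vT]$, $\xi_u(t)=X(t/v)$, $h_u=0$ and $w=v$. By \eqref{loc} and regular variation, {\bf C1} holds with $D=(0,T)$, $\lambda_\tau=H(\tau)$ and $k_\tau=0$.

By Potter's bound \cite[Theorem 1.5.6]{BGT} there is $\theta>0$ such that
$$K(a)\le2(a/a')^{\alpha/2}K(a'),\qquad0<a\le a'\le\theta.$$
By \eqref{loc} we may also assume that $cK(|t-s|)\le1-\rho(s,t)\le CK(|t-s|)$ for $0<|t-s|\le\theta$. Since $u^2K(1/v)\to1$, we obtain
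$$d_u(s,t)\le C|t-s|^{\alpha/2}\ \text{ if }|t-s|\le1,\qquad d_u(s,t)\ge c|t-s|^{\alpha/2}\ \text{ if }1\le|t-s|\le\theta v.$$
If $\theta v\le|t-s|\le Tv$, then $d_u(s,t)\ge cu^2$, because $\rho$ is continuous and less than $1$ off the diagonal. Potter's bound with $a=1/v$ and $a'=\theta$ gives $u^2\ge cv^{\alpha/2}$, so again $d_u(s,t)\ge c|t-s|^{\alpha/2}$. Thus {\bf C2} and {\bf C3} hold with $\gamma=\alpha/2$, and
$$\frac{\pk{L^*_{\eta,u}[0,T]>x}}{v\Psi(u)}\to\int_0^T\E{g_x(\Lambda_{H(\tau)})}d\tau\in(0,\infty).$$
This limit is $\MB^{\eta,H}_\alpha(x)$, by Theorem \ref{thm-const} and bounded convergence. Indeed, for $x>0$ we have $\MB^\eta_{\alpha,H(\tau)}(S,x)\le(S+\eta)/x$ by \eqref{BS}. For $\eta=x=0$, a time change gives $\MB^0_{\alpha,H(\tau)}(S,0)\le\MB^0_{\alpha,\max H}(S,0)=O(S)$. \QED

\prooftheo{thm-main}
Let $Z$ be a continuous centered Gaussian process on a compact set, with variance at most $\kappa^2$. The Borell-TIS inequality \cite[Theorem 2.1.1]{AT} states that $m=\E{\sup Z}$ is finite and that $\pk{\sup Z>u}\le e^{-(u-m)^2/(2\kappa^2)}$ for $u>m$. By {\bf A0} and the continuity of $\sigma$, it applies to $X$ on $\{\theta\le|t|\le T\}$ with some $\kappa<1$, for each fixed $\theta\in(0,T)$. The probability of an exceedance on this set is therefore $o(\Psi(u))$. By a diagonal argument, this remains true for some $\theta=\theta_u\to0$, and we may take $\theta_u\ge1/\ln u$. Hence
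\begin{equation}\label{localize}
\pk{L^*_{\eta,u}[-T,T]>x}=\pk{L^*_{\eta,u}[-\theta_u,\theta_u]>x}+o(\Psi(u)).
\end{equation}
Put
$$I_u=[-\theta_uv,\theta_uv],\qquad\xi_u(t)=\frac{X(t/v)}{\sigma(t/v)},\qquad w=vu^{-2/\beta}\ge1.$$
Then $X(t/v)>u$ if and only if $u(\xi_u(t)-u)>u^2(1/\sigma(t/v)-1)$. By {\bf A2}, the last expression lies between $b_u^-|t/w|^\beta$ and $b_u^+|t/w|^\beta$ on $I_u$, for some $b_u^\pm\to b$. By monotonicity in the barrier, it suffices to apply Theorem \ref{thm-gen} to
$$h_u(t)=b_u|t/w|^\beta,\qquad b_u\to b,$$
and to check that its limit $Q(x)$ is the asserted constant.

We have $0\le h_u\le b_u\theta_u^\beta u^2\le u^2$ for large $u$. By {\bf A1}, uniformly on $I_u$,
$$d_u(s,t)=(1+o(1))\,u^2v^{-\alpha}|t-s|^\alpha,$$
where $u^2v^{-\alpha}=1$ if $\alpha\le\beta$ and $u^2v^{-\alpha}\to0$ if $\alpha>\beta$. Let $\gamma=\min(1,\alpha,\beta)$. Then {\bf C3} holds; for $h_u$, use the subadditivity of $y\mapsto y^\beta$ if $\beta\le1$ and the mean value theorem if $\beta>1$. The first bound in {\bf C2} is clear. The second is supplied by $d_u$ if $\alpha<\beta$. If $\alpha\ge\beta$, then $w=1$ and it follows from $|s|^\beta+|t|^\beta\ge2^{-\beta}|t-s|^\beta$. Finally, $\theta_uv/w\to\infty$, so {\bf C1} holds with $D=\R$ and the following limits.

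\underline{Ad i)} Here $w=u^{2/\alpha-2/\beta}\to\infty$, so $\lambda_\tau=1$ and $k_\tau$ is the constant $b|\tau|^\beta$. By Theorem \ref{thm-const},
$$Q(x)=\E{g_x(\Lambda_1)}\int_\R e^{-b|\tau|^\beta}d\tau=2b^{-1/\beta}\Gamma(1/\beta+1)\MB^\eta_\alpha(x).$$

\underline{Ad ii)} Here $w=1$, $\lambda_\tau=1$ and $k_\tau=k([\tau]+\cdot)$, where $k(s)=b|s|^\beta$. By \eqref{round} and Lemma \ref{lem-limit}-ii),
$$Q(x)=\nu_1\{L(\phi-k)>x\}=\mathcal P^{b,\eta}_\alpha(x).$$

\underline{Ad iii)} The only change from ii) is that $\lambda_\tau=0$. Since $V_0=0$,
$$Q(x)=\nu_0\{L(\phi-k)>x\}=\int_\R\I\big(\mu\{s:b|s|^\beta<z\}>x\big)e^{-z}\,dz.$$
If $\eta=0$, the indicator equals one exactly for $z>b(x/2)^\beta$. If $\eta>0$, it equals one exactly for $z>b(j\eta)^\beta$, where $j$ is the least integer with $(2j+1)\eta>x$. So $Q(x)=\mathcal T^{b,\eta}_\beta(x)$.

In each case $Q(x)\in(0,\infty)$ and $w\ge1$, so the error term in \eqref{localize} is negligible. \QED

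\section{Appendix}

For each large $u$, let $\xi_u$ be a continuous centered Gaussian process with unit variance on a compact interval $I_u$. Let $h_u:I_u\to[0,u^2]$ be continuous, and let $w=w(u)\ge1$. Put
$$f_u(t)=u(\xi_u(t)-u)-h_u(t),\qquad d_u(s,t)=u^2\big(1-\E{\xi_u(s)\xi_u(t)}\big).$$
In the following conditions, $c,C>0$ and $\gamma\in(0,1]$ do not depend on $u$.
\begin{itemize}
\item[{\bf C1}:] There is a non-empty open interval $D$ with the following properties, where $t_u=[w\tau]$. If $\tau\notin\overline D$, then $t_u\notin I_u$ for large $u$. If $\tau\in D$ and $s,s'\in\R$, then $t_u+s\in I_u$ for large $u$, and
$$d_u(t_u+s,t_u+s')\to\lambda_\tau|s-s'|^\alpha,\qquad h_u(t_u+s)\to k_\tau(s),$$
with $\lambda_\tau\ge0$ and $k_\tau$ continuous.
\item[{\bf C2}:] For all $s,t\in I_u$,
$$h_u(t)\ge c|t/w|^\gamma-C,\qquad d_u(s,t)+h_u(s)+h_u(t)\ge c|t-s|^\gamma-C.$$
\item[{\bf C3}:] For all $s,t\in I_u$ with $|t-s|\le1$,
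$$d_u(s,t)\le C|t-s|^\gamma,\qquad|h_u(s)-h_u(t)|\le C(1+h_u(t))|t-s|^\gamma.$$
\end{itemize}

\begin{theo}\label{thm-gen}
Under {\bf C1}--{\bf C3}, for all $\eta,x\ge0$,
$$\lim_{u\to\infty}\frac{\pk{L(f_u)>x}}{w\Psi(u)}=Q(x):=\int_De^{-k_\tau(0)}\,\E{g_x(\Lambda(\lambda_\tau,k_\tau))}d\tau\in(0,\infty).$$
\end{theo}

\prooftheo{thm-gen}
We begin with two tail bounds. Shifting the variable in the normal integral gives
\begin{equation}\label{mills}
\Psi(a')\le\Psi(a)e^{-(a'^2-a^2)/2}\le\Psi(a)e^{-a(a'-a)},\qquad a'\ge a>0.
\end{equation}
Take $a=u-1/u$, so that $\Psi(a)\le C\Psi(u)$. With $a'=a+h_u(t)/u$ we get
\begin{equation}\label{one}
\pk{f_u(t)>-1}\le C\Psi(u)e^{-h_u(t)/2}.
\end{equation}
Write $r=\E{\xi_u(s)\xi_u(t)}$. If both $f_u(s)$ and $f_u(t)$ exceed $-1$, then $\xi_u(s)+\xi_u(t)>2a$. By \eqref{mills}, this has probability $\Psi(a\sqrt{2/(1+r)})\le C\Psi(u)e^{-d_u(s,t)/8}$. Take the geometric mean of this bound and of \eqref{one} at $s$ and at $t$. By {\bf C2},
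\begin{equation}\label{two}
\pk{f_u(s)>-1,\ f_u(t)>-1}\le C\Psi(u)e^{-c|t-s|^\gamma}.
\end{equation}
We also use the regression formula
\begin{equation}\label{reg}
f_u(s)-f_u(t)=G_t(s)-d_u(s,t)\frac{\xi_u(t)}{u}-h_u(s)+h_u(t).
\end{equation}
Here $G_t(s)=u(\xi_u(s)-r\xi_u(t))$ is a centered Gaussian process independent of $\xi_u(t)$, with
\begin{equation}\label{cov}
\E{G_t(s)G_t(s')}=d_u(s,t)+d_u(s',t)-d_u(s,s')-u^{-2}d_u(s,t)d_u(s',t).
\end{equation}

\underline{Step 1: the sojourn seen from one exceedance.} Fix $\tau\in D$ and $\delta\in[0,1]$, and write $\Lambda=\Lambda(\lambda_\tau,k_\tau)$. Recall that $\Psi(u+y_u/u)\sim e^{-y}\Psi(u)$ whenever $y_u\to y$. Hence
\begin{equation}\label{mass}
\pk{f_u(t_u)+\delta>0}\sim e^{\delta-k_\tau(0)}\Psi(u).
\end{equation}
For the rest of this step, condition on the event in \eqref{mass}. Then $f_u(t_u)+\delta$ converges in law to $\EE$, and $\xi_u(t_u)/u\to1$ in probability. By \eqref{reg}, \eqref{cov} and {\bf C1}, the finite-dimensional distributions of $f_u(t_u+\cdot)+\delta$ converge to those of
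$$\EE+V_{\lambda_\tau}-k_\tau+k_\tau(0).$$
The marginals of this limit have no atoms, so the probabilities
$$\pk{f_u(t_u+s_i)+\delta>0,\ i=1,\ldots,n}$$
converge too. Integrating them over $[-R,R]^n$ with respect to $\mu^{\otimes n}$ shows that all moments of
$$\mu\{s\in[-R,R]:f_u(t_u+s)+\delta>0\}$$
converge. These variables are uniformly bounded, so they converge in law to the part of $\Lambda$ coming from $[-R,R]$.

By \eqref{two} and \eqref{mass}, the sojourn coming from $|s|>R$ has mean at most
$$C\int_{|s|>R}e^{-c|s|^\gamma}\mu(ds),$$
where $C$ depends on $\tau$ but not on $u$ or $R$. The same bound passes to the limit process, so $\Lambda<\infty$ a.s. Letting $R\to\infty$, we conclude that $L(f_u+\delta)$ converges in law to $\Lambda$.

\underline{Step 2: $x>0$.} By \eqref{berman} and \eqref{round},
$$\frac{\pk{L(f_u+\delta)>x}}{w\Psi(u)}=\int_\R F_u([w\tau])\,d\tau,\qquad F_u(t)=\frac{\E{g_x(L(f_u+\delta))\,\I(f_u(t)+\delta>0)}}{\Psi(u)},$$
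with $F_u=0$ outside $I_u$. The function $g_x$ is bounded by $1/x$ and is discontinuous only at $x$. Moreover $\pk{\Lambda=x}=0$, by Lemma \ref{lem-limit}-i) if $\eta=0$ and because $x\notin\eta\Z$ otherwise. By Step 1, $F_u([w\tau])$ therefore tends to $e^{\delta-k_\tau(0)}\E{g_x(\Lambda)}$ for $\tau\in D$. It tends to $0$ for $\tau\notin\overline D$. By \eqref{one} and {\bf C2}, it is at most $Cx^{-1}e^{-c|\tau|^\gamma}$. Dominated convergence gives
\begin{equation}\label{pos}
\frac{\pk{L(f_u+\delta)>x}}{w\Psi(u)}\to e^\delta Q(x)<\infty,\qquad\delta\in[0,1].
\end{equation}
Also $Q(x)>0$, by Lemma \ref{lem-limit}-i).

\underline{Step 3: $\eta=x=0$.} Let $p=6/\gamma$. The event $f_u(t)>-1$ has the form $\xi_u(t)>a$ with $a\in[u/2,2u]$. Given this event, $\xi_u(t)-a$ is stochastically smaller than $\EE/a$, by \eqref{mills}. So the conditional $p$-th moment of $\xi_u(t)/u$ is bounded. The variance of $G_t(s)$ is at most $2d_u(s,t)$. Thus \eqref{reg} and {\bf C3} give
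$$\E{|f_u(s)-f_u(t)|^p\,\big|\,f_u(t)>-1}\le C(1+h_u(t))^p|t-s|^3,\qquad|t-s|\le1.$$
With $J_p$ as in Lemma \ref{lem-short}, it follows from \eqref{one} and {\bf C2} that
$$\E{J_p(f_u)}\le C\Psi(u)\int_{I_u}(1+h_u(t))^pe^{-h_u(t)/2}\,dt\le Cw\Psi(u).$$
By this and \eqref{pos}, Lemma \ref{lem-short}-ii) applies to the measures $\mathbb P/(w\Psi(u))$. The limit at $x=0$ is therefore finite and equals $Q(0+)$, which is $Q(0)$ by monotone convergence. \QED

\begin{lem}\label{lem-short}
Let $\eta=0$ and $p\ge1$. For a continuous function $f$ on an interval $I$ of length at least $1$, put
$$J_p(f)=\iint_{s,t\in I,\ |t-s|\le1}\I(f(t)>-1)\,\frac{|f(t)-f(s)|^p}{|t-s|^3}\,ds\,dt.$$
i) For all $\vp\in(0,1/2]$ and $\delta\in(0,1]$,
$$\I(L(f)>0)\le\I(L(f+\delta)>\vp)+2^{2p+3}\vp\delta^{-p}J_p(f).$$
ii) Let $f_u$ be random functions of this kind under measures $M_u$. Suppose that $\limsup_{u\to\infty}M_u[J_p(f_u)]<\infty$ and that
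$$M_u\{L(f_u+\delta)>x\}\to e^\delta Q(x)<\infty\qquad\text{for all }x>0,\ \delta\in[0,1].$$
Then $M_u\{L(f_u)>0\}\to Q(0+)<\infty$.
\end{lem}

\prooflem{lem-short}
i) We may assume that $L(f)>0$ and $L(f+\delta)\le\vp$. Put
$$A_n=\{t\in I:f(t)>-\delta2^{-n}\},\qquad\vp_n=\vp2^{-np}.$$
Then $\mu(A_0)\le\vp_0$, whereas $\mu(A_n)\ge L(f)>\vp_n$ for large $n$. So there is an $n$ with
$$\mu(A_n)\le\vp_n,\qquad\mu(A_{n+1})>\vp_{n+1}.$$
Let $t\in A_{n+1}$. The points $s\in I$ with $|t-s|\le2\vp_n$ form a set of measure at least $2\vp_n$. Those outside $A_n$ thus have measure at least $\vp_n$, and each of them satisfies $f(t)-f(s)>\delta2^{-n-1}$. Hence
$$J_p(f)\ge\vp_{n+1}\,\vp_n\,\frac{(\delta2^{-n-1})^p}{(2\vp_n)^3}=\frac{\delta^p}{2^{2p+3}\vp}.$$

ii) By monotonicity and i),
$$Q(0+)\le\liminf_{u\to\infty}M_u\{L(f_u)>0\}\le\limsup_{u\to\infty}M_u\{L(f_u)>0\}\le e^\delta Q(\vp)+C\vp\delta^{-p}.$$
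In particular, $Q(0+)<\infty$. Now let $\vp\to0$ and then $\delta\to0$. \QED

\begin{lem}\label{lem-limit}
Let $\lambda,x\ge0$, and let $k$ be continuous on an interval $I$ containing $0$.

\noindent i) Suppose that $I=\R$ and that $\Lambda=\Lambda(\lambda,k)$ is a.s.\ finite. Then $\E{g_x(\Lambda)}>0$. If $\eta=0$, then also $\pk{\Lambda=x}=0$.

\noindent ii) If $\int_Ie^{-k}\,d\mu<\infty$, then
$$\nu_\lambda\{L(\phi-k)>x\}=\int_Ie^{-k(t)}\,\E{g_x\big(\Lambda(\lambda,k(t+\cdot))\big)}\mu(dt).$$
\end{lem}

\prooflem{lem-limit}
i) Condition on the continuous path $\varphi=V_\lambda-k+k(0)$, which vanishes at $0$. Then $\Lambda=\ell(\EE)$, where $\ell(z)=L(z+\varphi)$. Since $\ell(z)\to\infty$ as $z\to\infty$, we have $\pk{\Lambda>x}>0$, and so $\E{g_x(\Lambda)}>0$.

Now let $\eta=0$, $0<z<z'$ and $\ell(z')<\infty$. Then $\varphi$ takes a value $\le-z'$, so the open set $\{-z'<\varphi<-z\}$ is non-empty. Therefore $\ell(z)<\ell(z')$. It follows that $\ell(z)=x$ for at most one $z>0$.

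ii) Write $V=V_\lambda$ and fix $t$. Weighting $\mathbb P$ by $e^{V(t)}$, which has mean one, preserves covariances and adds to each mean the covariance with $V(t)$. Under the weighted measure, $V(t+s)-V(t)$ therefore has mean
$$\lambda\big(|t|^\alpha-|t+s|^\alpha\big)+\lambda\big(|t+s|^\alpha-|t|^\alpha-|s|^\alpha\big)=-\lambda|s|^\alpha,$$
and the process $V(t+\cdot)-V(t)$ has the original law of $V$. The substitution $z\mapsto z-V(t)$ now gives, for measurable $F\ge0$ and $y\in\R$,
\begin{equation}\label{shift}
\begin{aligned}
\nu_\lambda\big[F(\phi(t+\cdot))\,\I(\phi(t)>y)\big]&=\int_y^\infty\E{e^{V(t)}F\big(z+V(t+\cdot)-V(t)\big)}e^{-z}\,dz\\
&=e^{-y}\,\E{F(y+\EE+V)}.
\end{aligned}
\end{equation}
In particular, $\nu_\lambda[L(\phi-k)]=\int_Ie^{-k}\,d\mu<\infty$, so \eqref{berman} applies to $f=\phi-k$. Evaluate its integrand by \eqref{shift} with $y=k(t)$, using that $\mu$ is invariant under shifts by points of its support. This gives the claim. \QED

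\begin{thebibliography}{99}

\bibitem{AT} R. J. Adler and J. E. Taylor, \emph{Random Fields and Geometry}, Springer, 2007.

\bibitem{AC} J. M. P. Albin and H. Choi, A new proof of an old result by Pickands, \emph{Electron. Commun. Probab.} 15 (2010), 339--345.

\bibitem{Berman82} S. M. Berman, Sojourns and extremes of stationary processes, \emph{Ann. Probab.} 10 (1982), 1--46.

\bibitem{Berman87} S. M. Berman, Extreme sojourns of a Gaussian process with a point of maximum variance, \emph{Probab. Theory Related Fields} 74 (1987), 113--124.

\bibitem{Berman92} S. M. Berman, \emph{Sojourns and Extremes of Stochastic Processes}, Wadsworth \& Brooks/Cole, 1992.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{DHLM} K. D\c{e}bicki, E. Hashorva, P. Liu and Z. Michna, Sojourn times of Gaussian related random fields, arXiv:2101.11603.

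\bibitem{DHM} K. D\c{e}bicki, E. Hashorva and Z. Michna, On Berman functions, arXiv:2211.05076.

\bibitem{DHM25} K. D\c{e}bicki, E. Hashorva and Z. Michna, Sojourns of vector-valued stationary Gaussian random fields, arXiv:2510.06930.

\bibitem{DHPM} K. D\c{e}bicki, E. Hashorva, X. Peng and Z. Michna, Approximation of sojourn times of Gaussian processes, arXiv:1712.04770.

\bibitem{DLM} K. D\c{e}bicki, P. Liu and Z. Michna, Sojourn times of Gaussian processes with trend, arXiv:1810.10145.

\bibitem{DY} A. B. Dieker and B. Yakir, On asymptotic constants in the theory of extremes for Gaussian processes, \emph{Bernoulli} 20 (2014), 1600--1619.

\bibitem{GRR} A. M. Garsia, E. Rodemich and H. Rumsey, Jr., A real variable lemma and the continuity of paths of some Gaussian processes, \emph{Indiana Univ. Math. J.} 20 (1970), 565--578.

\bibitem{INS} P. Ievlev, S. Novikov and T. Shashkov, Asymptotic behavior of path functionals for vector-valued Gaussian processes at high levels, arXiv:2607.16502.

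\bibitem{KSH} Z. Kabluchko, M. Schlather and L. de Haan, Stationary max-stable fields associated to negative definite functions, \emph{Ann. Probab.} 37 (2009), 2042--2065.

\bibitem{Pickands} J. Pickands III, Upcrossing probabilities for stationary Gaussian processes, \emph{Trans. Amer. Math. Soc.} 145 (1969), 51--73.

\bibitem{Pit96} V. I. Piterbarg, \emph{Asymptotic Methods in the Theory of Gaussian Processes and Fields}, American Mathematical Society, 1996.

\end{thebibliography}

\end{document}
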